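\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Bias}{\mathrm{Bias}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\re}{\operatorname{Re}}

\title[Optimal hydrodynamic rate for a super-diffusive exclusion]
{Optimal rate in the hydrodynamic limit of a boundary driven
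super-diffusive symmetric exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the speed of convergence in the hydrodynamic limit of the
symmetric exclusion process with heavy-tailed jumps and infinitely extended
reservoirs. For every tail exponent $\gamma\in(0,2)$ and every reservoir
strength $\kappa N^{-\theta}$, the worst-case root mean square error is bounded
above and below by constant multiples of one explicit sequence. In particular,
the hydrodynamic limit holds at $\gamma=1$, $\theta=0$, the point left open by
Bernardin, Cardoso, Gon\c calves and Scotta. We also prove their conjecture on
the boundary values of the limiting profile.
\end{abstract}

\tableofcontents

\section{Introduction}

A hydrodynamic limit is a law of large numbers: the empirical density of a
particle system with $N$ sites approaches the solution of a deterministic
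equation. It does not say how large $N$ must be for that equation to be a good
description. Random fluctuations produce an error of order $N^{-1/2}$. When
particles make long jumps and interact with reservoirs, the limiting profile is
singular at the boundary, and the systematic error can be much larger.

We consider the exclusion process on $\{1,\dots,N-1\}$ with jump rates
proportional to $|x-y|^{-1-\gamma}$. All other integer sites are reservoirs,
coupled to the bulk with strength $\kappa N^{-\theta}$. Without reservoirs, the
fractional heat equation was derived by Jara \cite{Jara}. The boundary driven
model was studied in \cite{BJ}, and its hydrodynamic limit was obtained in
\cite{BGJ1} for $\gamma>2$, in \cite{GS} for $\gamma=2$, and in \cite{BGJ2} for
$\gamma\in(1,2)$, $\theta\le0$.

The closest earlier work is that of Bernardin, Cardoso, Gon\c calves and Scotta
\cite{BCGS}. Their Theorem 2.18 identifies five limiting equations, which cover
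all $\gamma\in(0,2)$ and $\theta\in\RR$ except $(\gamma,\theta)=(1,0)$. The
proof is by compactness and gives no rate. Later hydrodynamic limits for
boundary driven long-range systems, such as \cite{GKX,BGM}, are also
qualitative. Rates have been obtained for other dynamics (see \cite{MMM} and its
references), but we know of none for the present model.

The aim of this paper is to find the exact order of the error on the whole range
$\gamma\in(0,2)$, $\theta\in\RR$, $\kappa>0$, with no assumption on the initial
configuration. The answer, Theorem \ref{thm:main}, has a finer phase diagram
than the limit itself. In the Robin regime the rate contains a logarithm when
$\gamma\le3/2$. In the Dirichlet regime it is always slower than $N^{-1/4}$. On
the line $\theta=0$ its exponent can depend on the prefactor $\kappa$. We also
settle two questions of \cite{BCGS}: uniqueness at $(\gamma,\theta)=(1,0)$, and
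the boundary values conjectured in their Remark 2.9.

A martingale with a time-dependent test function, as in \cite{Nagy,DPS},
reduces the problem to the mean profile. The main difficulty is then to compare
the discrete and continuous resolvents in operator norm. Such estimates are
known for Fourier multipliers on the whole space \cite{CGJ}, where there is no
boundary singularity. We compare the two Dirichlet forms, in the manner of
finite element error analysis \cite{Thomee}, and we extract the boundary
singularities by Kondrat'ev's Mellin transform method \cite{Kon}. The symbol
$\Upsilon$ used for this comes from \cite{BBC}. The boundary exponent $q$ below
is known from the heat kernel estimates of \cite{CKSV}, and Schauder estimates
for the Neumann problem were proved in \cite{FR}. We prove directly the
regularity that we need.

Section \ref{sec:results} contains the definitions and the results. The main
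theorem is proved in Section \ref{sec:proof}. Section \ref{sec:unique} deals
with uniqueness and boundary values, and Section \ref{sec:tech} with the
technical lemmas.

\section{Statement of results}\label{sec:results}

\subsection{The model}
Fix $\gamma\in(0,2)$, $\alpha,\beta\in(0,1)$, $\kappa>0$ and $\theta\in\RR$.
Let $p(z)=c_\gamma|z|^{-1-\gamma}\one_{z\ne0}$, where $c_\gamma$ makes $p$ a
probability on $\mathbb Z$. For $\gamma>1$ put
$m=\sum_{z\ge1}zp(z)=c_\gamma\zeta(\gamma)$, with $\zeta$ the Riemann zeta
function. Set $\Lambda_N=\{1,\dots,N-1\}$, $\Omega_N=\{0,1\}^{\Lambda_N}$ and
$\kappa_N=\kappa N^{-\theta}$. The generator is
\[
L_Nf(\eta)=\frac12\sum_{x,y\in\Lambda_N}p(x-y)[f(\sigma^{x,y}\eta)-f(\eta)]
+\sum_{x\in\Lambda_N}\mathfrak c_x(\eta)[f(\sigma^x\eta)-f(\eta)].
\]
Here $\sigma^{x,y}$ exchanges the occupations of $x$ and $y$, $\sigma^x$ flips
that of $x$, and
\[
\mathfrak c_x(\eta)=\kappa_N|\eta(x)-\alpha|\sum_{y\le0}p(x-y)
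+\kappa_N|\eta(x)-\beta|\sum_{y\ge N}p(x-y).
\]
Let $\eta^N_t$ be the process with generator $\Theta(N)L_N$, where
$\Theta(N)=N^{\gamma+\min(\theta,0)}$, and let $\EE_\eta$ be its expectation
when it starts from $\eta$. The empirical measure is given by
$\ip{\pi^N_t}{G}=\frac1{N-1}\sum_xG(\frac xN)\eta^N_t(x)$.

\subsection{Function spaces and fractional operators}
We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the scalar product and norm of
$L^2=L^2(0,1)$, and $\|\cdot\|$ also for the operator norm. Constants in
$\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $N$. For a bilinear form
$a$, $a(\phi)$ means $a(\phi,\phi)$. Put $\delta(u)=\min(u,1-u)$.

Let $h=1/(N-1)$ and $I_x=((x-1)h,xh)$ for $x\in\mathbb Z$. A function on
$\Lambda_N$, in particular a configuration, is identified with the \emph{step
function} that takes the corresponding value on each cell $I_x$. The orthogonal
projection of $L^2$ onto step functions is $\Pi$.

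With $k(u,v)=c_\gamma|u-v|^{-1-\gamma}$ and $D\phi=\phi(u)-\phi(v)$, define
\begin{equation}\label{eq:defs}
\begin{gathered}
\LL\phi(u)=-\,\mathrm{p.v.}\!\int_0^1k\,D\phi\,dv,\qquad
\cE(\phi,\psi)=\frac12\iint_{(0,1)^2}k\,D\phi\,D\psi,\\
r^-(u)=\int_{-\infty}^0k\,dv,\quad r^+(u)=\int_1^\infty k\,dv,\quad
V=r^-+r^+,\quad V_0=\alpha r^-+\beta r^+ .
\end{gathered}
\end{equation}
Thus $\LL$ is the regional fractional Laplacian and
$r^-(u)=c_\gamma\gamma^{-1}u^{-\gamma}$. Let
$\cH=\{\phi\in L^2:\cE(\phi)<\infty\}$, with its natural norm. We use the
following standard facts \cite{DNPV,LM}. The space $\cH$ embeds compactly in
$L^2$, and $C^\infty([0,1])$ is dense in it. If $\gamma>1$, then
\begin{equation}\label{eq:morrey}
|\phi(u)-\phi(v)|\lesssim|u-v|^{(\gamma-1)/2}\cE(\phi)^{1/2},
\end{equation}
and the closure of $C_c^\infty(0,1)$ is
$\cH_0=\{\phi\in\cH:\phi(0)=\phi(1)=0\}$. Moreover
$\cE(G,\phi)=-\ip{\LL G}\phi$ for $G\in C^2([0,1])$ and bounded $\phi\in\cH$
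\cite[Theorem 3.3]{GM}.

For $-1<\re\xi<\gamma$, set
\[
\Upsilon(\xi)=\int_0^1\frac{(t^\xi-1)(1-t^{\gamma-1-\xi})}{(1-t)^{1+\gamma}}\,dt .
\]
This function increases from $0$ to $\infty$ on $[(\gamma-1)_+,\gamma)$. We
define $q\in((\gamma-1)_+,\gamma)$ by
\begin{equation}\label{eq:q}
\gamma\Upsilon(q)=\kappa .
\end{equation}

\subsection{Hydrodynamic equations}
For $\theta<0$ the limiting equation is $\partial_t\rho=\kappa(V_0-V\rho)$. We
put $A=-\kappa V$, and the solution with initial profile $g$ is
$\rho^g_t=V_0/V+e^{tA}(g-V_0/V)$.

For $\theta\ge0$ there are four regimes: reaction-diffusion, Dirichlet, Robin
and Neumann. Each has a closed form $a=\cE+b$ with domain $\cV$:
\[
\begin{array}{llll}
\text{regime}&\text{parameters}&\cV&b(\phi,\psi)\\ \hline
\text{(RD)}&\theta=0&\cH\cap L^2(V\,du)&\kappa\ip{V\phi}\psi\\
\text{(Dir)}&0<\theta<\gamma-1&\cH_0&0\\
\text{(Rob)}&\theta=\gamma-1>0&\cH&\kappa m[\phi(0)\psi(0)+\phi(1)\psi(1)]\\
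\text{(Neu)}&\theta>(\gamma-1)_+&\cH&0
\end{array}
\]
Let $A\le0$ be the self-adjoint operator associated with $a$. Since $a$ is a
Dirichlet form, $e^{tA}$ is sub-Markovian. Fix a smooth $\ell:[0,1]\to[0,1]$
equal to $\alpha$ near $0$ and to $\beta$ near $1$, and define the bounded
function $Q=\LL\ell+\one_{\theta=0}\,\kappa(V_0-V\ell)$.

\begin{definition}\label{def:weak}
Let $\theta\ge0$ and let $g:[0,1]\to[0,1]$ be measurable. A function
$\rho:[0,T]\times[0,1]\to[0,1]$ is a weak solution with initial profile $g$ if
$v=\rho-\ell\in L^2(0,T;\cV)$ and, for all $t\le T$,
\[
\ip{v_t}{G_t}-\ip{g-\ell}{G_0}
=\int_0^t\big\{\ip{v_s}{\partial_sG_s}-a(v_s,G_s)+\ip Q{G_s}\big\}\,ds .
\]
The test functions $G$ are $C^1$ in time and smooth on $[0,1]$ in space. In
{\rm(RD)} and {\rm(Dir)} they have compact support in $(0,1)$.
\end{definition}

After integration by parts, this is Definition 2.8, 2.10, 2.11 or 2.7 of
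\cite{BCGS}, respectively.

\begin{prop}\label{prop:unique}
For all $\gamma\in(0,2)$ and $\theta\ge0$ there is exactly one weak solution,
namely $\rho^g_t=\ell+e^{tA}(g-\ell)+\int_0^te^{sA}Q\,ds$.
\end{prop}

Only the uniqueness at $(\gamma,\theta)=(1,0)$ is new here.

\subsection{Hydrodynamic limit}
We measure the error in the worst case over initial configurations:
\[
\Err_N(t)=\max_{\eta\in\Omega_N}\ \sup_{\|G\|_{C^2([0,1])}\le1}
\EE_\eta\Big[\big(\ip{\pi^N_t}G-\ip{\rho^\eta_t}G\big)^2\Big]^{1/2}.
\]
Define
\[
\eps_N=N^{-1/2}+N^\theta\quad(\theta<0),\qquad
\eps_N=N^{-1/2}+N^{\gamma-2}+B_N\quad(\theta\ge0),
\]
where
\[
B_N=\begin{cases}
N^{-(2q+1-\gamma)}&\text{in (RD)},\\
N^{-\theta}+N^{-(\gamma-1-\theta)}&\text{in (Dir)},\\
N^{-(\gamma-1)}\log N&\text{in (Rob)},\\
N^{-\theta}&\text{in (Neu), }\gamma<1,\\
N^{-\theta}\log N&\text{in (Neu), }\gamma=1,\\
N^{-(\theta+1-\gamma)}&\text{in (Neu), }\gamma>1.
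\end{cases}
\]
In every case $\eps_N\to0$.

\begin{thm}[Hydrodynamic limit with optimal rate]\label{thm:main}
Let $\gamma\in(0,2)$, $\theta\in\RR$ and $\kappa>0$. For every $t>0$ there are
constants $c,C>0$ such that, for all large $N$,
\[
c\,\eps_N\le\Err_N(t)\le C\,\eps_N .
\]
The upper bound is uniform for $t$ in compact subsets of $(0,\infty)$. Outside
{\rm(Neu)} it is uniform for $t\in[t_0,\infty)$, for any $t_0>0$.
\end{thm}

Recall that probability measures $\mu_N$ on $\Omega_N$ are \emph{associated}
with $g$ if, under $\mu_N$, $\ip{\pi^N_0}G\to\ip gG$ in probability for every
continuous $G$.

\begin{cor}\label{cor:hydro}
Let $\mu_N$ be associated with $g$. For all parameter values, including
$(\gamma,\theta)=(1,0)$, all $t\ge0$ and all continuous $G$, we have
$\ip{\pi^N_t}G\to\ip{\rho^g_t}G$ in probability. If $g$ is $\frac12$-H\"older,
$\mu_N$ is the product measure with marginals $g(x/N)$ and $G\in C^2([0,1])$,
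then the root mean square error is $O(\eps_N)$.
\end{cor}

\begin{rem}
For $\gamma=1$, equation \eqref{eq:q} reads $\kappa=1-\pi q\cot(\pi q)$. At
$(\gamma,\theta)=(1,0)$ the optimal rate is therefore $N^{-1/2}$ if
$\kappa\ge1-\pi/4$, and $N^{-2q}$ if $\kappa<1-\pi/4$.
\end{rem}

\subsection{Stationary solutions and boundary values}
Outside (Neu), $\rho^g_t$ converges in $L^2$ as $t\to\infty$ to a profile
$\bar\rho$ that does not depend on $g$. It equals $V_0/V$ if $\theta<0$, and
$\ell+(-A)^{-1}Q$ otherwise.

\begin{cor}[Hydrostatic limit]\label{cor:static}
Outside {\rm(Neu)}, the root mean square of $\ip{\pi^N}G-\ip{\bar\rho}G$ under
the stationary measure is $O(\eps_N\|G\|_{C^2})$.
\end{cor}

The next statement proves the conjecture in \cite[Remark 2.9]{BCGS} that the
Dirichlet conditions hold in (RD) also when $\gamma\le1$.

\begin{prop}\label{prop:bv}
Let $\theta=0$ and $\gamma\in(0,2)$. For all $t>0$ and almost every $u$,
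\[
|\rho^g_t(u)-\alpha|\lesssim(1+t^{-1})u^q,\qquad
|\rho^g_t(u)-\beta|\lesssim(1+t^{-1})(1-u)^q .
\]
\end{prop}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Heuristics for the rate}
This subsection is only a guide and is not used in the proofs. The term
$N^{-1/2}$ is the size of the fluctuations. Replacing the integral in $\LL$ by a
sum adds the operator $c_\gamma\zeta(\gamma-1)N^{\gamma-2}\partial_u^2$. A
profile that behaves like $u^q$ has energy of order $N^{-(2q+1-\gamma)}$ in the
first cell, and the lattice does not resolve this energy. For $\theta>0$ the
reservoirs act in the interior as a potential $\kappa_NV$. If $\gamma>1$, they
also act at the boundary as a Robin condition with parameter of order
\[
K_N=\kappa_NN^{\gamma-1}.
\]
This condition is at distance $K_N$ from the Neumann one and at distance $1/K_N$
from the Dirichlet one. When $K_N$ is constant, the logarithm comes from
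integrating the singularity $u^{\gamma-1}$ against $V$.

\subsection{Reduction to the mean profile}
For $(u,v)\in I_x\times I_y$ let $k_N(u,v)=h^{-1}N^\gamma p(x-y)$. Replacing $k$
by $k_N$ in \eqref{eq:defs} defines $\LL_N$ and $\cE_N$ on step functions, and
defines $r_N^\pm$, $V_N$ and $V_{0,N}$. With $w(u,v)=\min(1,h+h/|u-v|)$, we have
\begin{equation}\label{eq:kernels}
|k_N-k|\lesssim wk,\qquad |r^-_N-r^-|\lesssim\min(1,h/u)\,r^-,\qquad
r_N^-\asymp(u+h)^{-\gamma},
\end{equation}
and symmetrically for $r_N^+$. Since $k_N\gtrsim1$ on $(0,1)^2$ off the diagonal
cells,
\begin{equation}\label{eq:gap}
\cE_N(\psi)\gtrsim\|\psi-\ip\psi1\|^2 .
\end{equation}
Note also that $\LL_N\Pi=\Pi\widetilde\LL_N$, where
\[
\widetilde\LL_NH(u)=N^\gamma\sum_{j:\,u+jh\in(0,1)}p(j)[H(u+jh)-H(u)].
\]

The mean profile $\rho^N_t=\EE_\eta[\eta^N_t]$ solves
\[
\partial_t\rho^N=A_N\rho^N+\Theta(N)N^{-\gamma}\kappa_NV_{0,N},\qquad
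A_N=\Theta(N)N^{-\gamma}(\LL_N-\kappa_NV_N).
\]
Write $\rho=\rho^\eta$, and set
\[
\Bias_N(t)=\max_\eta\sup_{\|G\|_{C^2}\le1}|\ip{\rho^N_t-\rho_t}G|,\qquad
E_t=e^{tA_N}\Pi-e^{tA}.
\]
The difference $\rho_t^N-\rho_t$ is $E_t\eta$ plus a term that does not depend
on $\eta$. A step function $g$ with values in $[0,1]$ is a convex combination of
configurations, so
\begin{equation}\label{eq:convex}
|\ip{E_tg}G|\le2\,\Bias_N(t)\|G\|_{C^2}.
\end{equation}

\begin{lem}\label{lem:fluct}
Uniformly in $t$, $\Err_N(t)\lesssim N^{-1/2}+\Bias_N(t)$. For fixed $t>0$ and
large $N$, the reverse inequality also holds.
\end{lem}

\begin{proof}
Since $\ip{\pi^N_t}G=\ip{\eta^N_t}G+O(h\|G\|_{C^1})$, it suffices to estimate
the variance of $\ip{\eta^N_t}G$. Let $G_s=e^{(t-s)A_N}\Pi G$. By Dynkin's
formula, $\ip{\eta^N_s-\rho^N_s}{G_s}$ is a martingale starting from $0$, and
the variance equals
\[
h^2\Theta(N)\,\EE_\eta\int_0^t\Big\{\frac12\sum_{x,y}p(x-y)
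(\eta^N_s(x)-\eta^N_s(y))^2(G_s(x)-G_s(y))^2
+\sum_x\mathfrak c_x(\eta_s^N)G_s(x)^2\Big\}ds .
\]
Bounding the factors that depend on $\eta^N_s$ by $1$, we see that this is at
most
\begin{equation}\label{eq:var}
h\int_0^t\ip{-A_NG_s}{G_s}\,ds=\frac h2\big(\|\Pi G\|^2-\|e^{tA_N}\Pi G\|^2\big).
\end{equation}

For the lower bound, choose $\eta$ uniformly at random. Construct the process
with Poisson clocks that either exchange two sites or resample one site with
parameter $\alpha$ or $\beta$. Given the clocks, the variables $\eta^N_s(x)$ are
independent Bernoulli with parameters in $\{\frac12,\alpha,\beta\}$. Hence each
factor above has expectation at least $\min(\alpha,1-\alpha,\beta,1-\beta)$, and
for some $\eta$ the variance is at least a constant times \eqref{eq:var}. Take
$G(u)=u-\frac12$. Then each $G_s$ is odd about $\frac12$. By \eqref{eq:gap} if
$\theta\ge0$, and by $V_N\gtrsim1$ if $\theta<0$, we get
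$\|e^{tA_N}\Pi G\|\le e^{-ct}\|\Pi G\|$. So \eqref{eq:var} is of order $h$.
\end{proof}

\subsection{Case $\theta<0$}\label{ss:reac}
Let $\|G\|_{C^2}\le1$ and $G_s=Ge^{-\kappa sV}$. Differentiating
$\ip{\rho^N_{t-s}-\rho_{t-s}}{G_s}$ in $s$ gives
\begin{equation}\label{eq:reac}
\ip{\rho^N_t-\rho_t}G=N^\theta\int_0^t\ip{\rho^N_{t-s}}{\LL_N\Pi G_s}\,ds
+O(h\log N).
\end{equation}
Indeed, by \eqref{eq:kernels} the remaining terms are at most a constant times
\[
\int_0^\infty\!\!\int_0^1\min(1,h/\delta)Ve^{-\kappa sV}\,du\,ds\lesssim h\log N .
\]

For $s>0$, extend $G_s$ by zero to a $C^2$ function on $\RR$. From
$|V^{(i)}|\lesssim V\delta^{-i}$ and $V\asymp\delta^{-\gamma}$ we get
$\|G_s\|_1+\|G_s'\|_1\lesssim e^{-cs}$ and
$\|G_s''\|_1\lesssim s^{-1/\gamma}e^{-cs}$. Choose $\lambda$ with
$\max(1,\gamma)<\lambda<\min(2,1+\gamma)$. Interpolating between the bounds with
one and two derivatives,
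\[
\|G_s(\cdot+z)+G_s(\cdot-z)-2G_s\|_1\lesssim
e^{-cs}\min\big(1,z^\lambda s^{(1-\lambda)/\gamma}\big).
\]
Summing over $z=jh$ with weights $N^\gamma p(j)$ yields
\[
\|\widetilde\LL_NG_s\|_1\lesssim\|V_NG_s\|_1+e^{-cs}(1+s^{(1-\lambda)/\gamma}).
\]
The integral of the right-hand side over $s\in(0,\infty)$ is $O(1)$. Thus
$\sup_t\Bias_N(t)\lesssim N^\theta+h\log N\lesssim\eps_N$.

A lower bound on the bias is needed only if $\theta>-1/2$. Let $g$ be the
indicator of the union of the cells contained in $(\frac15,\frac25)$, and let
$0\le G\in C_c^\infty(\frac12,1)$ be nonzero. Subtract \eqref{eq:reac} for
$\eta=0$ from \eqref{eq:reac} for $\eta=g$. By Lemma \ref{lem:zeta},
$\LL_N\Pi G_s\to\LL G_s$ uniformly. Together with the upper bound just proved,
this gives
\[
N^{-\theta}\ip{E_tg}G\longrightarrow
\int_0^t\!\int_{1/5}^{2/5}e^{-\kappa(t-s)V}\,\LL G_s\,du\,ds>0 .
\]
By \eqref{eq:convex}, $\Bias_N(t)\gtrsim N^\theta$.

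\subsection{Upper bound for $\theta\ge0$}
From now on $\theta\ge0$. The form of $-A_N$ is
$a_N(\phi,\psi)=\cE_N(\phi,\psi)+\kappa_N\ip{V_N\phi}\psi$. Let
$Q_N=\LL_N\Pi\ell+\kappa_N(V_{0,N}-V_N\Pi\ell)$. By Lemma \ref{lem:zeta} and
\eqref{eq:kernels},
\[
\|Q_N-\Pi Q\|\lesssim h+h^{2-\gamma}+\one_{\theta>0}\kappa_N\lesssim\eps_N .
\]
Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\rho^N_t-\rho_t=E_t(\eta-\ell)+\int_0^tE_sQ\,ds
+\int_0^te^{sA_N}(Q_N-\Pi Q)\,ds+(\Pi\ell-\ell).
\end{equation}

\subsubsection{Case $\gamma\le1/2$}
The regime is (RD) or (Neu). Let $c$ be a small positive constant in (RD), and
$c=0$ in (Neu). Put $\psi_s=e^{sA_N}\Pi G$, and let $\TV$ denote the total
variation of the extension by zero. We claim that
\begin{equation}\label{eq:tv}
\TV(\psi_s)\le e^{-cs}\,\TV(\psi_0).
\end{equation}
Consider the chain on $\{0,\dots,N\}$, absorbed at $0$ and $N$, that jumps from
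$x\in\Lambda_N$ to $y\in\Lambda_N$ at rate $N^\gamma p(x-y)$, to $0$ at rate
$\kappa_Nr_N^-(x)-c$, and to $N$ at rate $\kappa_Nr_N^+(x)$. On functions
vanishing at $0$ and $N$, its generator is $A_N+c$. For each $j$, the rate from
$x<j$ into $[j,N]$ is nondecreasing in $x$, and the rate from $x\ge j$ into
$[0,j-1]$ is nonincreasing in $x$. So the increments of a function evolve by a
matrix with nonnegative off-diagonal entries. Their sum is conserved, because
$0$ and $N$ are absorbing. Hence their $\ell^1$ norm does not increase, which is
\eqref{eq:tv}.

Let $|g|\le1$ and $g_s=e^{sA}g$, so that $|g_s|\le e^{-cs}$. Step functions
belong to $\cV$, since $\gamma<1$. Therefore
\[
\frac d{ds}\ip{g_{t-s}}{\psi_s}=\frac12\iint(k-k_N)Dg_{t-s}D\psi_s
+\ip{(\one_{\theta=0}\kappa V-\kappa_NV_N)g_{t-s}}{\psi_s}.
\]
Use \eqref{eq:kernels} and $\|\psi(\cdot+z)-\psi\|_1\le z\,\TV(\psi)$. The
right-hand side is then at most a constant times
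$e^{-c(t-s)}(h^{1-\gamma}+\one_{\theta>0}\kappa_N)\TV(\psi_s)$. Integrating in
$s$ and using $\|G-\Pi G\|\le h\|G\|_{C^1}$, we get
\[
|\ip{E_tg}G|\lesssim(1+t)e^{-ct}\eps_N\|G\|_{C^1}.
\]
With \eqref{eq:duhamel}, this proves $\Bias_N(t)\lesssim\eps_N$ with the stated
uniformity.

\subsubsection{Case $\gamma>1/2$}
Let $R=(1-A)^{-1}$ and $R_N=(1-A_N)^{-1}\Pi$.

\begin{prop}\label{prop:res}
If $\gamma>1/2$ and $\theta\ge0$, then $\|R_N-R\|\lesssim\eps_N$.
\end{prop}

\begin{proof}
Both operators are self-adjoint, so it suffices to bound $\ip f{(R_N-R)f}$ for
$\|f\|\le1$. Let $\phi=Rf$. We use the quantities $\cD$ and $\cF$ of Lemma
\ref{lem:forms}, and the bound $\cD(\phi)\lesssim d_N\lesssim\eps_N$ of
Corollary \ref{cor:defect}.

The number $\ip f{R_Nf}$ is the maximum of $2\ip f\psi-a_N(\psi)-\|\psi\|^2$
over step functions. Expand this expression around $\Pi\phi$, and use
$\ip f{Rf}=a(\phi)+\|\phi\|^2$. This gives
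\[
\ip f{(R_N-R)f}=\Delta+\cR^2-2\ip f{\phi-\Pi\phi}+\|\phi-\Pi\phi\|^2,
\]
where
\begin{gather*}
\Delta=a(\phi)-a_N(\Pi\phi),\qquad
\cR=\sup\{\mathrm{res}(\psi):a_N(\psi)+\|\psi\|^2\le1\},\\
\mathrm{res}(\psi)=\ip{f-\phi}\psi-a_N(\Pi\phi,\psi).
\end{gather*}
By Lemma \ref{lem:forms}, $\|\phi-\Pi\phi\|\lesssim h^{\gamma/2}d_N^{1/2}$. This
is $o(\eps_N)$ because $\gamma>1/2$. Hence
\begin{equation}\label{eq:key}
\ip f{(R_N-R)f}=\Delta+\cR^2+o(\eps_N).
\end{equation}
Let $a_N(\psi)+\|\psi\|^2\le1$, and let $\Psi$ be the function given by Lemma
\ref{lem:forms}(ii). Then $\|\Psi-\psi\|\lesssim h^{\gamma/2}\lesssim d_N^{1/2}$,
$|\cF(\phi,\Psi)|\lesssim d_N^{1/2}$ and $|\cF(\phi,\phi)|\lesssim d_N$.

In (RD) we have $\Psi\in\cV$, so $\ip{f-\phi}\Psi=a(\phi,\Psi)$. Thus
$\mathrm{res}(\psi)=\cF(\phi,\Psi)+O(h^{\gamma/2})$ and
$\Delta=\cF(\phi,\phi)$, and we are done.

In the other regimes, put $Y=\kappa_N\ip{V_N\Pi\phi}{\Pi\phi}$ and
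$J(\Psi)=\ip{f-\phi}\Psi-\cE(\phi,\Psi)$. Then
\begin{equation}\label{eq:split}
\begin{aligned}
\Delta&=\cF(\phi,\phi)+b(\phi)-Y,\\
\mathrm{res}(\psi)&=\cF(\phi,\Psi)+J(\Psi)-\kappa_N\ip{V_N\phi}\psi
+O(h^{\gamma/2}).
\end{aligned}
\end{equation}
By the Cauchy--Schwarz inequality, $\kappa_N|\ip{V_N\phi}\psi|\le Y^{1/2}$.

In (Neu), $J=0$, and $|\phi|\lesssim1$ by Lemma \ref{lem:mellin}. So
$Y\lesssim\kappa_N\|V_N\|_1\asymp B_N$.

In (Dir), Lemma \ref{lem:mellin} gives $|\phi|\lesssim\delta^{\gamma-1}$, so
$Y\lesssim\kappa_N$. The functional $J$ vanishes on $\cH_0$. We may therefore
replace $\Psi$ in $J(\Psi)$ by the affine function with the same boundary
values. This gives $|J(\Psi)|\lesssim|\psi(0+)|+|\psi(1-)|$. The reservoir terms
of the two extreme cells in $a_N(\psi)\le1$ show that this is $O(K_N^{-1/2})$.
Hence $|\Delta|+\cR^2\lesssim d_N+\kappa_N+1/K_N$.

In (Rob), $J(\Psi)=b(\phi,\Psi)$. Let $d\nu=N^{1-\gamma}r_N^-\,du$. This measure
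has mass $m+O(h^{\gamma-1})$, and $d\nu\lesssim h^{\gamma-1}(u+h)^{-\gamma}du$.
By Lemma \ref{lem:mellin},
$\phi(u)=\phi(0)+e_0u^{\gamma-1}+O(u^{\gamma-1+\epsilon})$ for some
$\epsilon>0$. Since $\Pi\Psi=\psi$,
\[
\int\phi\psi\,d\nu-m\phi(0)\Psi(0)=\int(\phi-\phi(0))\psi\,d\nu
+\phi(0)\int(\Psi-\Psi(0))\,d\nu+O(h^{\gamma-1}).
\]
By \eqref{eq:morrey}, $|\psi|\lesssim1$ and
$|\Psi(u)-\Psi(0)|\lesssim u^{(\gamma-1)/2}$. So the two integrals on the right
are $O(h^{\gamma-1}\log N)$ and $O(h^{(\gamma-1)/2})$. The right endpoint is
treated in the same way, and we obtain
\begin{equation}\label{eq:robres}
\mathrm{res}(\psi)=\cF(\phi,\Psi)+O(h^{(\gamma-1)/2}).
\end{equation}
Next, square the expansion of $\phi$ and use
$\int_0^1u^{\gamma-1}r_N^-\,du=c_\gamma\gamma^{-1}\log N+O(1)$. Both endpoints
together give
\begin{equation}\label{eq:robdelta}
\Delta=\cF(\phi,\phi)-\frac{2\kappa c_\gamma}\gamma
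\big(e_0\phi(0)+e_1\phi(1)\big)h^{\gamma-1}\log N+O(h^{\gamma-1}).
\end{equation}
So $|\Delta|+\cR^2\lesssim\eps_N$ in this regime as well.
\end{proof}

If $F\in C^2([0,1])$ and $X,X'$ are self-adjoint with spectra in $[0,1]$, then
$\|F(X)-F(X')\|\lesssim\|F\|_{C^2}\|X-X'\|$. To see this, extend $F$ with compact
support, write it as a Fourier integral, and use
$\|e^{iyX}-e^{iyX'}\|\le|y|\,\|X-X'\|$. Apply this to $F_t(\mu)=e^{t-t/\mu}$ and
to $\int_0^tF_s(\mu)\,ds=\frac\mu{1-\mu}(1-F_t(\mu))$. Both are smooth on $[0,1]$
and vanish at $0$. Since $E_t=F_t(R_N)-F_t(R)$, we obtain
\begin{equation}\label{eq:semigroup}
\|E_t\|+\Big\|\int_0^tE_s\,ds\Big\|\lesssim\eps_N,
\end{equation}
locally uniformly in $t>0$.

Outside (Neu), $R$ is compact and $a(\phi)=0$ forces $\phi=0$, so $\|R\|<1$. For
large $N$ the spectra of $R$ and $R_N$ then lie in some $[0,1-c]$. On this
interval both functions are bounded in $C^2$ uniformly in $t\ge t_0$, and
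$\|e^{sA_N}\|$ decays exponentially. Now \eqref{eq:duhamel} gives
$\Bias_N(t)\lesssim\eps_N$ with the stated uniformity.

\subsection{Lower bound for $\theta\ge0$}
Each summand of $\eps_N$ is a power of $N$, possibly multiplied by $\log N$, so
one of them is comparable to $\eps_N$. By Lemma \ref{lem:fluct} we may assume
$N^{-1/2}=o(\eps_N)$, and we must show that $\Bias_N(t)\gtrsim\eps_N$.

\subsubsection{Case {\rm(Neu)} with $B_N\asymp\eps_N$}
It suffices to prove $a_N(\psi)\gtrsim B_N\|\psi\|^2$ for step functions. Indeed,
this gives $\ip{E_t1}1\le e^{-ctB_N}-1$, and \eqref{eq:convex} applies.

For $\gamma<1$ the inequality follows from $V_N\gtrsim1$. For $\gamma>1$,
\eqref{eq:morrey} and Lemma \ref{lem:forms}(ii) give
$\|\psi\|^2\lesssim\psi(0+)^2+\cE_N(\psi)\lesssim a_N(\psi)/K_N$. For $\gamma=1$,
let $W=\min(V_N,N^{\theta/2})$ and $\bar\psi=\ip\psi1$. Then
$\int W\asymp\log N$, and by \eqref{eq:gap}
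\[
\bar\psi^2\int W\le2\int W\psi^2+2N^{\theta/2}\|\psi-\bar\psi\|^2
\lesssim N^\theta a_N(\psi).
\]
A second use of \eqref{eq:gap} gives the inequality.

\medskip
In all remaining cases $\gamma>1/2$, and we can work with resolvents.

\begin{lem}\label{lem:transfer}
Let $\gamma>1/2$. If $\liminf_N\eps_N^{-1}|\ip f{(R_N-R)f}|>0$ for some
$f\in L^2$, then $\Bias_N(t)\gtrsim\eps_N$ for each $t>0$ and large $N$.
\end{lem}

\begin{proof}
Suppose that $\Bias_N(t)=o(\eps_N)$ along a subsequence. By \eqref{eq:convex},
$\ip{E_tg}G=o(\eps_N)$ for smooth $g$ and $G$. By \eqref{eq:semigroup} this
extends to all $g,G\in L^2$. Let $(\varphi_j)$ be an orthonormal basis with
$R\varphi_j=\mu_j\varphi_j$, where $\mu_j>0$. The function
$F^j(\mu)=(F_t(\mu)-F_t(\mu_j))/(\mu-\mu_j)$ is continuous and positive on
$[0,1]$, and
\[
E_t\varphi_j=F^j(R_N)(R_N-R)\varphi_j .
\]
Since $F^j(R_N)\to F^j(R)$ in norm, Proposition \ref{prop:res} gives
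\[
\ip{\varphi_i}{E_t\varphi_j}=F^j(\mu_i)\ip{\varphi_i}{(R_N-R)\varphi_j}+o(\eps_N).
\]
So all matrix elements of the bounded sequence $(R_N-R)/\eps_N$ tend to zero
along the subsequence. This contradicts the hypothesis.
\end{proof}

It remains to find such an $f$ in each case.

\subsubsection{Case $N^{\gamma-2}\asymp\eps_N$, or {\rm(Dir)} with
$N^{-\theta}\asymp\eps_N$}
Here $\gamma>1$. Take $\phi\in C_c^\infty(0,1)$ and $f=\phi-A\phi$, and put
$\kappa_N'=\one_{\theta>0}\kappa_N$. By Lemma \ref{lem:zeta} and
\eqref{eq:kernels},
\[
\tau:=A_N\Pi\phi-\Pi A\phi
=\Pi\big[c_\gamma\zeta(\gamma-1)h^{2-\gamma}\phi''-\kappa_N'V\phi\big]+O(h).
\]
Since $R_Nf=\Pi\phi+R_N\tau$ and $\|\tau\|\lesssim\eps_N$,
\[
\ip f{(R_N-R)f}=\ip\phi\tau+O(h+\eps_N^2)
=-c_\gamma\zeta(\gamma-1)h^{2-\gamma}\|\phi'\|^2-\kappa_N'\ip{V\phi}\phi+o(\eps_N).
\]
The ratios $h^{2-\gamma}/\eps_N$ and $\kappa_N'/\eps_N$ converge, and at least
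one limit is nonzero. Also $\zeta(\gamma-1)<0$, and the quadratic forms
$\|\phi'\|^2$ and $\ip{V\phi}\phi$ are linearly independent. So some $\phi$ has
the required property.

\subsubsection{The remaining part of {\rm(Dir)}}
Now $\eps_N\asymp1/K_N$ and $d_N+\kappa_N=o(\eps_N)$. Take $f=1$. By
\eqref{eq:split}, $\Delta=o(\eps_N)$. Since $|\phi|\lesssim\delta^{\gamma-1}$,
\[
\mathrm{res}(1)=1-\ip1{R1}+O(\kappa_N\log N)\longrightarrow1-\ip1{R1}>0 .
\]
As $a_N(1)+1\asymp K_N$, we get $\cR^2\gtrsim1/K_N$, and \eqref{eq:key}
concludes.

\subsubsection{The remaining part of {\rm(RD)}}
Now $\lambda:=2q+1-\gamma<\min(\frac12,2-\gamma)$. Thus $q<\frac12$ and
$\eps_N\asymp h^\lambda$. Let $\chi$ be the cutoff of Section \ref{sec:tech},
and take $\phi=\chi u^q\in\cV$. By \eqref{eq:power} and \eqref{eq:q},
$(\LL-\kappa V)\phi$ is bounded. Since $C_c^\infty(0,1)$ is dense in $\cV$
(Section \ref{sec:unique}), $\phi$ lies in the domain of $A$. Put
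$f=\phi-A\phi$. By \eqref{eq:key}, it suffices to show
$\Delta\gtrsim h^\lambda$.

Let $F(z)=z^{-1-\gamma}S(z)$, where
\[
S(z)=\int_0^{(1-z)_+}(\phi(u+z)-\phi(u))^2du
+\kappa\int_0^1(\one_{u<z}+\one_{u>1-z})\phi(u)^2du .
\]
Then $a(\phi)=c_\gamma\int_0^\infty F$. Jensen's inequality on each cell gives
\[
a_N(\Pi\phi)\le(Nh)^\gamma c_\gamma\,h\sum_{j\ge1}F(jh).
\]
For $z<\frac13$, extending $\phi$ by zero to the right,
\[
S'(z)=2\int_0^\infty(\phi(u+z)-\phi(u))\phi'(u+z)\,du+\kappa\phi(z)^2 .
\]
Rescale $u$ by $z$. Since $|\phi'|\lesssim u^{q-1}$ and $q<\frac12$, dominated
convergence gives $S'(z)\sim(2q+1)Kz^{2q}$ as $z\to0$, for some $K>0$. Hence
$F(z)\sim Kz^{\lambda-1}$ and $F'(z)\sim(\lambda-1)Kz^{\lambda-2}$, so $F$
decreases near $0$. Away from $0$ it has bounded variation, because $S$ is
Lipschitz and is constant on $[1,\infty)$. Therefore
\[
\int_0^\infty F-h\sum_{j\ge1}F(jh)\ge\int_0^h(F(z)-F(h))\,dz-O(h)
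\sim K(\lambda^{-1}-1)h^\lambda .
\]
Since $(Nh)^\gamma=1+O(h)$, this proves $\Delta\gtrsim h^\lambda$.

\subsubsection{The remaining part of {\rm(Rob)}}
Now $\gamma\le3/2$ and $\eps_N\asymp h^{\gamma-1}\log N$. The domain of $A$ is
dense in $\cH$, so we can choose $f$ with $\phi(0)\ne0$. By Lemma
\ref{lem:mellin}, $e_i=\lambda\kappa\phi(i)$, where now
$\lambda=\zeta(\gamma)/\Upsilon'(\gamma-1)>0$.

If $\gamma<3/2$, then $d_N\asymp h^{\gamma-1}$. By \eqref{eq:robres},
$\cR^2=o(\eps_N)$, and by \eqref{eq:robdelta}, $-\Delta\asymp\eps_N$. This
settles the case.

If $\gamma=3/2$, the term $\cF(\phi,\phi)$ is also of order $\eps_N$, and we
must rule out a cancellation. Let $H=\chi\sqrt u$ and $\check H(u)=H(1-u)$. By
Lemma \ref{lem:mellin}, $\phi=e_0H+e_1\check H+\phi_2$ with
$\phi_2\in W^{1,2}(0,1)$. Thus $\cD(\phi_2)\lesssim h^{1/2}$.

Since $\Upsilon(\frac12)=0$, the function $\LL H$ is bounded. The identity
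$\cE(H,\Psi)=-\ip{\LL H}\Psi$ holds for smooth $\Psi$ vanishing near $0$, hence
for all $\Psi\in\cH$ with $\Psi(0)=0$. Put $\tau=\LL_N\Pi H-\Pi\LL H$. For every
$\Psi\in\cH$ it follows that
\[
\cF(H,\Psi)=\ip\tau{\Psi-\Psi(0)}+O(h^{3/4}\|\Psi\|_\cH).
\]
By Lemma \ref{lem:zeta},
$\tau=c_\gamma\zeta(\frac12)h^{1/2}\Pi H''+O(hu^{-2})$ for $u>6h$, and
$\tau=O(h^{-1})$ for $u<6h$. In particular
$|\tau|\lesssim h^{1/2}(u+h)^{-3/2}$. Using \eqref{eq:morrey}, we deduce
\begin{gather*}
|\cF(H,\Psi)|\lesssim h^{1/4}\|\Psi\|_\cH,\qquad \cF(H,\check H)=O(h^{1/2}),\\
\cF(H,H)=\tfrac14c_\gamma|\zeta(\tfrac12)|h^{1/2}\log N+O(h^{1/2}).
\end{gather*}
The first bound and \eqref{eq:robres} give $\cR^2=O(h^{1/2})$. The cross terms
with $\phi_2$ in $\cF(\phi,\phi)$ are $O(h^{1/2}\sqrt{\log N})$ by Lemma
\ref{lem:forms}. So \eqref{eq:key} and \eqref{eq:robdelta} yield
\[
\frac{\ip f{(R_N-R)f}}{h^{1/2}\log N}\longrightarrow
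c_\gamma\lambda\kappa^2\big(\phi(0)^2+\phi(1)^2\big)
\Big(\frac{\lambda|\zeta(\frac12)|}4-\frac43\Big).
\]
Finally,
\[
\Upsilon'(\tfrac12)=\int_0^1\frac{(1-\sqrt t)\log(1/t)}{(1-t)^{5/2}}\,dt
\ge\frac12\int_0^1\frac{dt}{\sqrt{1-t}}=1 .
\]
Since $\zeta(\frac32)<3$ and $|\zeta(\frac12)|<\frac32$, we have
$\lambda|\zeta(\frac12)|/4<\frac98<\frac43$. The limit is therefore nonzero.

\subsection{Conclusion}
Theorem \ref{thm:main} follows from Lemma \ref{lem:fluct} and the bounds on the
bias.

For Corollary \ref{cor:hydro}, we may assume $t>0$ and $G\in C^2$. Note that
$\ip{\rho^\eta_t-\rho^g_t}G=\ip{\eta-g}{e^{tA}G}$. Approximating $e^{tA}G$ in
$L^2$ by continuous functions shows that this tends to zero in
$\mu_N$-probability. For the product measure in the statement, its mean is
$O(h^{1/2})$ and its variance is $O(h)$.

For Corollary \ref{cor:static}, start from the stationary measure and let
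$t\to\infty$ in the uniform upper bound. \qed

\section{Uniqueness and boundary values of weak solutions}\label{sec:unique}

\subsection{Proof of Proposition \ref{prop:unique}}
We first check that the spatial test functions are dense in $\cV$. Only (RD)
needs an argument. There, by \eqref{eq:defs}, the norm of $\phi$ in $\cV$ is
equivalent to the $W^{\gamma/2,2}(\RR)$ norm of its extension by zero. Dilations
about $\frac12$ and mollifications are strongly continuous on that space.
Shrinking the support and then mollifying, we approximate $\phi$ by functions in
$C_c^\infty(0,1)$, which are nonnegative if $\phi$ is. This argument needs no
Hardy inequality, so it includes $\gamma=1$.

Consequently a weak solution satisfies $\partial_tv=Av+Q$ in $L^2(0,T;\cV')$,
with $v_0=g-\ell$. By Lions' theorem \cite[Chapter 3]{LM}, this problem has
exactly one solution in $L^2(0,T;\cV)$, and it is given by Duhamel's formula.
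It remains to check that this solution gives $0\le\rho\le1$. The functions
$(\rho-1)_+$ and $(-\rho)_+$ belong to $L^2(0,T;\cV)$. Testing the equation with
them shows that their $L^2$ norms do not increase, so both vanish. \qed

\subsection{Proof of Proposition \ref{prop:bv}}
Let $\Phi=(-A)^{-1}1=\int_0^\infty e^{sA}1\,ds\ge0$. Since $e^{sA}1$ decreases
in $s$, we have $e^{tA}1\le\Phi/t$. Hence
$|\rho^g_t-\ell|\le(t^{-1}+\|Q\|_\infty)\Phi$. By symmetry it suffices to prove
$\Phi\lesssim u^q$.

By \eqref{eq:power} and \eqref{eq:q}, for $u\in(0,1)$,
\[
(\kappa r^--\LL)u^q=\int_1^\infty k(u,v)(v^q-u^q)\,dv
\ge c_\gamma\int_1^\infty\frac{v^q-1}{v^{1+\gamma}}\,dv=:c_0>0 .
\]
Put $U=u^q/c_0\in\cH\cap L^2(r^-du)$. By the density just proved,
$\cE(U,G)+\kappa\ip{r^-U}G\ge\ip1G$ for all $0\le G\in\cV$. Take
$G=(\Phi-U)_+\in\cV$. Then
\[
a(G)\le a(\Phi,G)-\cE(U,G)-\kappa\ip{r^-U}G\le0 .
\]
So $G=0$, that is, $\Phi\le U$. \qed

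\section{Technical lemmas}\label{sec:tech}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\frac13]$, $\chi=0$
on $[\frac23,\infty)$ and $\chi(u)+\chi(1-u)=1$ on $[0,1]$.

\subsection{Comparison of the discrete and continuous forms}
Let $\theta\ge0$. In (RD), extend functions by zero, and put $\mathcal U=\RR^2$
and $(a^\circ,a_N^\circ)=(a,a_N)$. In the other regimes put
$\mathcal U=(0,1)^2$ and $(a^\circ,a_N^\circ)=(\cE,\cE_N)$. Define
\[
\cD(\phi)=\iint_{\mathcal U}wk\,(D\phi)^2,\qquad
\cF(\phi,\Psi)=a^\circ(\phi,\Psi)-a^\circ_N(\Pi\phi,\Pi\Psi).
\]

\begin{lem}\label{lem:forms}
{\rm(i)} For $\phi,\Psi$ in the domain of $a^\circ$,
\[
\|\phi-\Pi\phi\|^2\lesssim h^\gamma\cD(\phi),\qquad
|\cF(\phi,\Psi)|\lesssim\cD(\phi)^{1/2}\cD(\Psi)^{1/2}.
\]
{\rm(ii)} For each step function $\psi$ there is a Lipschitz function $\Psi$
with
\[
\Pi\Psi=\psi,\qquad
h^{-\gamma}\|\Psi-\psi\|^2+a^\circ(\Psi)+\cD(\Psi)\lesssim a_N^\circ(\psi).
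\]
In {\rm(RD)}, $\Psi\in\cV$. In the other regimes, $\Psi(0)=\psi(0+)$ and
$\Psi(1)=\psi(1-)$.
\end{lem}

\begin{proof}
(i) Write $\phi^\perp=\phi-\Pi\phi$. The first bound follows from
$\|\phi^\perp\|^2=\frac1{2h}\sum_x\iint_{I_x^2}(D\phi)^2$. Let $\varpi=1$ on
$(0,1)^2$ and $\varpi=\kappa$ elsewhere, so that
$a^\circ(\phi,\Psi)=\frac12\iint_{\mathcal U}\varpi k\,D\phi D\Psi$. By
\eqref{eq:kernels}, replacing $k$ by $k_N$ here costs
$O(\cD(\phi)^{1/2}\cD(\Psi)^{1/2})$. Since $\varpi k_N$ is constant on products
of cells,
\[
\frac12\iint_{\mathcal U}\varpi k_ND\phi D\Psi=a_N^\circ(\Pi\phi,\Pi\Psi)
+\iint_{\mathcal U}\varpi k_N(u,v)\phi^\perp(u)\Psi^\perp(u)\,du\,dv .
\]
The last term is $O(h^{-\gamma}\|\phi^\perp\|\|\Psi^\perp\|)$, and the first
bound applies.

(ii) The function $\omega(s)=3s^2-2s$ satisfies $\omega(0)=0$, $\omega(1)=1$ and
$\int_0^1\omega=0$. Consider the jumps of $\psi$ inside $(0,1)$ and, in (RD),
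also the jumps of its extension at $0$ and $1$. Remove a jump at $u_0$ by adding
a multiple of $\omega(1-|u-u_0|/h)$ on one adjacent cell inside $(0,1)$. The
resulting function $\Psi$ has the stated averages and boundary values, and
\[
\|\Psi-\psi\|^2+h^2\|\Psi'\|^2\lesssim h\sum(\text{jumps})^2
\lesssim h^\gamma a_N^\circ(\psi).
\]
In $\iint_{\mathcal U}k(D\Psi)^2$, the region $|u-v|\le2h$ contributes
$O(h^{2-\gamma}\|\Psi'\|^2)$. On its complement $k\lesssim k_N$, so the rest is
$O(a_N^\circ(\psi)+h^{-\gamma}\|\Psi-\psi\|^2)$.
\end{proof}

\subsection{Expansion of the discrete operator}

\begin{lem}\label{lem:zeta}
If $H$ is smooth and is constant near each endpoint, then, uniformly on $(0,1)$,
\[
\widetilde\LL_NH=\LL H+c_\gamma\zeta(\gamma-1)h^{2-\gamma}H''+O(h).
\]
If $\gamma=3/2$ and $H=\chi\sqrt u$, the same formula holds for $u>6h$ with
error $O(hu^{-2})$, and $\widetilde\LL_NH=O(h^{-1})$ for $u<6h$.
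\end{lem}

\begin{proof}
Fix $u$ and put
$F(z)=z^{-1-\gamma}\sum_\pm[H(u\pm z)-H(u)]\one_{u\pm z\in(0,1)}$. Then
\[
\LL H(u)=c_\gamma\int_0^\infty F,\qquad
\widetilde\LL_NH(u)=(Nh)^\gamma c_\gamma h\sum_{j\ge1}F(jh).
\]
Let $d$ be a small constant in the first case, and $d=u/6$ in the second. If
$(u-d,u+d)$ is not contained in $(0,1)$, then $H$ is constant on the
intersection. Set $F_1(z)=F(z)-H''(u)z^{1-\gamma}\one_{z\le d}$. By Taylor's
formula, $|F_1'(z)|\lesssim z^{2-\gamma}\sup_{|v-u|\le d}|H^{(4)}(v)|$ on
$(0,d)$. It follows that the total variation of $F_1$ on $(0,\infty)$ is $O(1)$
in the first case and $O(u^{-2})$ in the second. The Riemann sum of $F_1$
differs from its integral by at most $h$ times this variation. For the
subtracted term, the Euler--Maclaurin formula gives, for $d\ge h$,
\[
h\sum_{jh\le d}(jh)^{1-\gamma}=\int_0^dz^{1-\gamma}dz
+\zeta(\gamma-1)h^{2-\gamma}+O(hd^{1-\gamma}).
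\]
Since $(Nh)^\gamma=1+O(h)$, both expansions follow. The last bound follows from
$|H(u+z)-H(u)|\lesssim|z|^{1/2}$.
\end{proof}

\subsection{Behaviour of the resolvent at the boundary}
Let $\LL_+$ be defined like $\LL$, with $(0,\infty)$ in place of $(0,1)$.
Scaling and the substitution $t\mapsto1/t$ give, as in \cite{BBC},
\begin{equation}\label{eq:power}
\LL_+u^\xi=c_\gamma\Upsilon(\xi)u^{\xi-\gamma},\qquad-1<\re\xi<\gamma .
\end{equation}
Note that $\Upsilon(\xi)=\Upsilon(\gamma-1-\xi)$ and $\Upsilon(0)=0$.

\begin{lem}\label{lem:symbol}
Let $q_0\in[(\gamma-1)_+,\gamma)$ and $q_0^*=\gamma-1-q_0$. Then
\[
\Upsilon(\xi)-\Upsilon(q_0)=(\xi-q_0)(\xi-q_0^*)Z(\xi),
\]
where $Z$ is analytic and
$\re Z(\xi)\gtrsim(1+|\operatorname{Im}\xi|)^{\gamma-2}$ on each closed substrip
of $\{-1<\re\xi<\gamma\}$.
\end{lem}

\begin{proof}
Write $(1-t)^{-1-\gamma}=\sum_{j\ge0}n_jt^j$, where $n_j\asymp(1+j)^\gamma$. Put
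$\mu_j=j+\frac{1+\gamma}2$, $\omega=\xi-\frac{\gamma-1}2$ and
$\omega_0=q_0-\frac{\gamma-1}2$. Termwise integration gives
\[
\Upsilon(\xi)-\Upsilon(q_0)=(\omega^2-\omega_0^2)\sum_{j\ge0}
\frac{2n_j\mu_j}{(\mu_j^2-\omega^2)(\mu_j^2-\omega_0^2)} .
\]
On a closed substrip, $|\re\omega|\le\mu_0-\epsilon$. With
$y=\operatorname{Im}\xi$, this implies
$\re(\mu_j^2-\omega^2)^{-1}\gtrsim(\mu_j^2+y^2)^{-1}$. Finally,
$\sum_j\mu_j^{\gamma-1}(\mu_j^2+y^2)^{-1}\gtrsim(1+|y|)^{\gamma-2}$.
\end{proof}

For $\gamma>1/2$, put $s_*=\min(1,\frac\gamma2+\frac14)\in(\frac12,\gamma)$, and
fix $s$ with $\max(s_*,\gamma-\frac12)<s<\gamma$.

\begin{lem}\label{lem:mellin}
Let $\gamma>1/2$, $\theta\ge0$, $\|f\|\le1$ and $\phi=Rf$. Then
\[
\phi(u)=(\chi P_0)(u)+(\chi P_1)(1-u)+\phi_{\rm reg}(u),\qquad
P_i(u)=\begin{cases}
e_iu^q&\text{in {\rm(RD)}},\\
e_iu^{\gamma-1}&\text{in {\rm(Dir)}},\\
\phi(i)+e_iu^{\gamma-1}&\text{in {\rm(Rob)}},\\
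\phi(i)&\text{in {\rm(Neu)}}.
\end{cases}
\]
All coefficients are $O(1)$, $|\phi_{\rm reg}|\lesssim\delta^{s-1/2}$, and the
extension of $\phi_{\rm reg}$ by zero has norm $O(1)$ in $W^{s,2}(\RR)$. In
{\rm(Rob)}, $e_i=\kappa\zeta(\gamma)\phi(i)/\Upsilon'(\gamma-1)$.
\end{lem}

\begin{proof}
By symmetry it suffices to study $\phi_0=\chi\phi$, viewed as a function on
$(0,\infty)$. Let $(\kappa_0,q_0)=(\kappa,q)$ in (RD), and
$(\kappa_0,q_0)=(0,(\gamma-1)_+)$ otherwise. Put $T=\LL_+-\kappa_0r^-$. Then
\[
Tu^\xi=M(\xi)u^{\xi-\gamma},\qquad M(\xi)=c_\gamma(\Upsilon(\xi)-\Upsilon(q_0)).
\]

\emph{Step 1: localization.}
Let $\psi\in C_c^\infty([0,\infty))$ be constant near $0$, with $\psi(0)=0$ in
(RD) and (Dir). From the identity
\[
D(\chi\phi)D\psi-D\phi D(\chi\psi)=D\chi\,[\phi(v)\psi(u)-\phi(u)\psi(v)]
\]
we get, by symmetrization,
\[
\cE(\chi\phi,\psi)=\cE(\phi,\chi\psi)
-\Big\langle\phi\,\LL\chi+\int_0^1k\,D\chi D\phi\,dv,\ \psi\Big\rangle .
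\]
Also $\cE(\phi,\chi\psi)=\ip{f-\phi}{\chi\psi}-b(\phi,\chi\psi)$. Adding the
interaction with $(1,\infty)$, we find
\begin{equation}\label{eq:local}
-\int_0^\infty\phi_0T\psi+\one_{\rm(Rob)}\,\kappa m\phi(0)\psi(0)
=\int_0^\infty f_0\psi ,
\end{equation}
where
\[
f_0=\begin{cases}
\chi(f-\phi)+(1-\kappa_0)r^+\phi_0-\phi\,\LL\chi-\int_0^1k\,D\chi D\phi\,dv
&\text{on }(0,1),\\
-\int_0^1k(\cdot,v)\phi_0(v)\,dv&\text{on }(1,\infty).
\end{cases}
\]
The functions $\LL\chi$ and $\int_0^1k(D\chi)^2dv$ are bounded, and
$\|\phi\|_\cH\lesssim1$. So the Cauchy--Schwarz inequality gives
$\|f_0\|_{L^2(0,\infty)}\lesssim1$. Moreover $|f_0(u)|\lesssim u^{-1-\gamma}$ for
$u>1$. In (Neu) and (Rob), take $\psi=\chi(\cdot/L)$ and let $L\to\infty$. Since
$|\LL_+\psi|\lesssim L^{-\gamma}$, this gives
\begin{equation}\label{eq:flux}
\int_0^\infty f_0=0\ \text{ in (Neu)},\qquad
\int_0^\infty f_0=\kappa m\phi(0)\ \text{ in (Rob)}.
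\end{equation}

\emph{Step 2: Mellin transform.}
Define
\[
\hat\phi(\xi)=\int_0^\infty\phi_0u^{-1-\xi}du,\qquad
\hat f(\xi)=\int_0^\infty f_0u^{\gamma-1-\xi}du .
\]
The function $\hat f$ is analytic for $-1<\re\xi<\gamma-\frac12$ and is $O(1)$
on closed substrips. By Plancherel's theorem, its $L^2$ norm on each vertical
line of this strip is $O(1)$.

For $-1<\re\xi<-\frac12$ we claim that
\begin{equation}\label{eq:mellin}
M(\xi)\hat\phi(\xi)=-\hat f(\xi).
\end{equation}
Put $\xi^*=\gamma-1-\xi$. Using a smooth dyadic partition of unity, write
$u^{\xi^*}=\sum_{j\in\mathbb Z}\psi_j$, with
$\psi_j(u)=2^{j\xi^*}\psi_0(2^{-j}u)$ and $\psi_0\in C_c^\infty(0,\infty)$. Since
$|T\psi_0(u)|\lesssim(1+u)^{-1-\gamma}$, scaling gives
\[
\|T\psi_j\|_{L^2(0,1)}\lesssim2^{j(\re\xi^*-\gamma)}\min(1,2^{j/2}).
\]
This is summable in $j$, because $\gamma-\frac12<\re\xi^*<\gamma$. Summing
\eqref{eq:local} over the $\psi_j$ and using $M(\xi^*)=M(\xi)$ proves
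\eqref{eq:mellin}.

\emph{Step 3: shift of the contour.}
Choose $\sigma\in(s,\gamma)$ with $\sigma-\frac12\ne q_0$. Apply Mellin
inversion on a line with $-1<\re\xi<\min(-\frac12,q_0^*)$, and move this line to
$\re\xi=\sigma-\frac12$. By Lemma \ref{lem:symbol}, the only zeros of $M$ are
$q_0$ and $q_0^*$, and $|M(\xi)|\gtrsim|\operatorname{Im}\xi|^\gamma$ for large
$|\operatorname{Im}\xi|$. As $\gamma>\frac12$, the integrals converge absolutely
and the shift is justified. We obtain
\[
\phi_0(u)=\sum\operatorname{Res}\frac{\hat f(\xi)u^\xi}{M(\xi)}
+u^{\sigma-1/2}\Phi(\log u),\qquad\|\Phi\|_{W^{\gamma,2}(\RR)}\lesssim1 .
\]
The sum runs over the zeros of $M$ to the left of $\sigma-\frac12$, and its
coefficients are $O(1)$. In particular, $|\Phi|\lesssim1$.

In (RD), the term $u^{q^*_0}$ is absent. Indeed, $q_0^*<\frac{\gamma-1}2$, so
this power is not in $L^2(V\,du)$ near $0$, whereas $\phi_0$ and the other terms
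are. If $q>\sigma-\frac12$ we set $e_0=0$.

In the other regimes the zeros are $0$ and $\gamma-1$, and both are crossed. In
(Neu), \eqref{eq:flux} gives $\hat f(\gamma-1)=0$. Only a constant remains, also
when $\gamma=1$ and the zero is double. In (Dir) and (Rob) the constant term is
$\phi(0)$, which vanishes in (Dir). In (Rob), \eqref{eq:flux} gives
$e_0=\kappa m\phi(0)/M'(\gamma-1)$, as stated.

Finally, take $\tilde\chi\in C_c^\infty([0,1))$ equal to $1$ on the support of
$\chi$. Then
\[
\phi_0-\chi P_0=\tilde\chi\,u^{\sigma-1/2}\Phi(\log u)+(\tilde\chi-\chi)P_0 .
\]
The second term belongs to $C_c^\infty(0,1)$. Split the first with the dyadic
partition. By scaling, the piece supported where $u\asymp2^{-j}$ has
$W^{s,2}(\RR)$ norm $O(2^{-j(\sigma-s)})$, and these bounds are summable.
\end{proof}

\begin{cor}\label{cor:defect}
In the setting of Lemma \ref{lem:mellin}, $\cD(\phi)\lesssim d_N$, where
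\[
d_N=h^{1/2}+h^{2-\gamma}+\begin{cases}
h^{2q+1-\gamma}&\text{in {\rm(RD)}},\\
h^{\gamma-1}+\one_{\gamma=3/2}\,h^{1/2}\log N&\text{in {\rm(Dir)} and {\rm(Rob)}},\\
0&\text{in {\rm(Neu)}}.
\end{cases}
\]
\end{cor}

\begin{proof}
Suppose that a bounded function $H$ satisfies
$\|H(\cdot+z)-H\|^2\lesssim z^{2s'}$ for $z\le1$, with $0<2s'-\gamma<1$. The norm
is taken over $\RR$ in (RD), and over $(0,1-z)$ otherwise. Then
\[
\cD(H)\lesssim h+\int_0^1\min(1,h/z)z^{2s'-1-\gamma}dz\lesssim h^{2s'-\gamma}.
\]
For $\phi_{\rm reg}$ and for the constant terms take $s'=s_*$, so that
$2s_*-\gamma=\min(\frac12,2-\gamma)$. For $H=\chi u^\xi$ with
$\xi\in\{q,\gamma-1\}$, the squared increment is $O(z^{2\xi+1})$,
$O(z^2\log(2/z))$ or $O(z^2)$, according as $\xi<\frac12$, $\xi=\frac12$ or
$\xi>\frac12$. So we may take $s'=\min(s_*,\xi+\frac12)$, unless $\xi=\frac12$
and $s_*=1$. Since $q>\gamma-1$, this exception occurs only for
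$\xi=\gamma-1$ and $\gamma=\frac32$, where it costs a factor $\log N$.
\end{proof}

\end{document}
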